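\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\meas}{\operatorname{meas}}

\title{An asymptotic formula for the two dimensional tail of $\zeta(1+it)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau$ be large and $\theta\ge0$. We show that the proportion of $t\in[T,2T]$ with $|\zeta(1+it)|>e^\gamma\tau$ and $|\arg\zeta(1+it)|>\theta$ is asymptotic to the probability $\Phi$ predicted by random Euler products, as long as $\log(1/\Phi)=o(\log T/\log\log T)$, and we evaluate $\Phi$. This sharpens a theorem of Lamzouri, removes its restrictions on $\theta$, and dispenses with its hypothesis on linear forms in logarithms. The result follows from a local limit theorem for $\log\zeta(1+it)$ which holds far in the tail, in every direction.
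\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On the line $\re(s)=1$ the Riemann zeta function is usually close to a short Euler product. It is therefore compared with
\[
L(1,X)=\prod_p\Big(1-\frac{X(p)}p\Big)^{-1},
\]
where the $X(p)$ are independent and uniformly distributed on the unit circle. The existence of a limiting distribution goes back to Bohr and Jessen (see \cite{JW}). For extreme values, the question is how rare an event can be while its frequency on $[T,2T]$ still agrees with the model.

Write $\log_j$ for the $j$-fold iterated logarithm, and let $\Phi_T(\tau)$ be the proportion of $t\in[T,2T]$ with $|\zeta(1+it)|>e^\gamma\tau$. Granville and Soundararajan \cite{GS} proved that for $1\ll\tau\le\log_2T-20$,
\begin{equation}\tag{1}\label{eq:GS}
\Phi_T(\tau)=\exp\bigg(-\frac{\kappa e^\tau}{\tau}\Big(1+O\Big(\frac1{\sqrt\tau}+\sqrt{\frac{e^\tau}{\log T}}\Big)\Big)\bigg).
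\end{equation}
Here, with $I_0$ the modified Bessel function,
\[
\kappa=2e^{-C-1},\qquad C=\int_0^2\log I_0(u)\frac{du}{u^2}+\int_2^\infty(\log I_0(u)-u)\frac{du}{u^2}.
\]
Dong \cite{D} replaced the first error term by an expansion in powers of $1/\tau$, and Lamzouri \cite{L2} proved an analogue of \eqref{eq:GS} for $\arg L(1,\chi)$.

The joint tail
\[
\Phi_T(\tau,\theta)=\frac1T\meas\{t\in[T,2T]:\ |\zeta(1+it)|>e^\gamma\tau,\ |\arg\zeta(1+it)|>\theta\}
\]
was introduced by Lamzouri in \cite{L1}. As there, $\log\zeta(1+it)$ is defined by continuation along the path $2,\,2+it,\,1+it$. Theorem 5 of \cite{L1} states that
\begin{equation}\tag{2}\label{eq:L}
\Phi_T(\tau,\theta)=\exp\bigg(-\frac1\tau\exp\Big(\tau+\frac{\theta^2\tau}{2\log\tau}+O\Big(\frac{\theta^2\tau}{\log^2\tau}\Big)\Big)\bigg)
\end{equation}
for $(\log\tau)\sqrt{\log_2\tau/\tau}<\theta\ll1$ and $1\ll\tau\le\frac12\log_2T-2\log_3T$. For larger $\tau$, the lower bound in \cite{L1} depends on the Lang--Waldschmidt conjecture. Note that the error term in \eqref{eq:L} is unbounded and lies inside two exponentials.

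We shall replace \eqref{eq:L} by an asymptotic formula. Let $\Phi(\tau,\theta)$ be the corresponding probability for $L(1,X)$. The right parameter is an explicit function $y=y(\tau,\theta)$, defined in section 1. It is essentially the length of the shortest Euler product that can have modulus $e^\gamma\tau$ and argument $\theta$. We prove unconditionally that for large $\tau$ and all $\theta\ge0$ with $y\le c_1\log T$,
\begin{equation}\tag{3}\label{eq:main}
\Phi_T(\tau,\theta)=\Phi(\tau,\theta)\Big(1+O\Big(\frac y{\log T}\log\frac{\log T}y\Big)\Big)
=\exp\bigg(-\frac{\kappa y}{\log y}\Big(1+O\Big(\frac1{\log y}\Big)\Big)\bigg),
\end{equation}
where $c_1>0$ is absolute. Since $y(\tau,0)=e^\tau$, this also turns \eqref{eq:GS} into an asymptotic formula for $\Phi_T(\tau)$ itself when $\log_2T-\tau\to\infty$. Let $c_0=\lim_{x\to\infty}(\sum_{p\le x}1/p-\log_2x)$.

\begin{corollary}\label{c1}
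Formula \eqref{eq:main} holds for large $\tau$ and all $\theta\ge0$ with $y\le c_1\log T$. If $\theta\le\log\tau$ then
\[
\log y=\tau\exp\Big(\frac{\theta^2}{2(\log\tau+c_0)}+O\Big(\frac{\theta^4}{\log^3\tau}\Big)\Big).
\]
In particular, for bounded $\theta$,
\[
\log y=\tau+\frac{\theta^2\tau}{2\log\tau}+\frac{(\theta^4-4c_0\theta^2)\tau}{8\log^2\tau}+O\Big(\frac{\theta^2\tau}{\log^3\tau}\Big).
\]
\end{corollary}

Because $\theta$ may be arbitrarily small, we can find the true size of the argument when the modulus is large. The same normal law appears in \cite[Theorem 6]{L1} for a weighted measure.

\begin{corollary}\label{c2}
Fix $x>0$. If $\tau\to\infty$ and $\log_2T-\tau\to\infty$, then
\[
\frac{1}{\Phi_T(\tau)}\,\Phi_T\bigg(\tau,\,x\sqrt{\frac{\log\tau}{\kappa e^\tau}}\bigg)\longrightarrow\frac2{\sqrt{2\pi}}\int_x^\infty e^{-u^2/2}\,du .
\]
\end{corollary}

We can also close the gap between the two bounds of \cite[Theorem 1]{L1}, on large values in a prescribed direction.

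\begin{corollary}\label{c3}
Fix $\theta\in(-\pi,\pi]$ and $A>\theta^2/2$, and let $R_x=\prod_{p\le x}(1-1/p)^{-1}$. For $1\ll x\le\log T$, the set of $t\in[T,2T]$ with $|\zeta(1+it)-e^{i\theta}R_x|<AR_x/\log_2x$ has measure
\[
T\exp\Big(-x^{1-(A-\theta^2/2)/\log_2x+O(1/(\log_2x)^2)}\Big).
\]
\end{corollary}

Our range is a condition on $y$ rather than on $\tau$. In \cite{L1} the upper bound in \eqref{eq:L} and the conditional lower bound are both stated for all $\tau\le\log_2T-\log10$. However, the proofs use Euler products of length roughly $y$, and need this length to be at most about $\log T$. Some such restriction is necessary. Indeed, take $\tau=\log_2T-\log 10$. Since $(\zeta'/\zeta)(1+it)\ll\log t$, the inequality $\Phi_T(\tau,1)>0$ would force $\Phi_T(\tau-1,1/2)\gg1/(T\log^2T)$, contradicting the upper bound.

One expects $\Phi_T(\tau,\theta)\sim\Phi(\tau,\theta)$ for $y$ up to a small multiple of $\log T\log_2T$, that is, down to probabilities $T^{-c}$. We do not prove this: our range for $y$ is shorter by a factor $\log_2T$. Large values of $|\zeta(1+it)|$ of the corresponding size are known to exist \cite{AMM}, but for small values even existence is open. The recent result of Dong, Yang, Zhao and Zhou \cite[Theorem 1.12]{DYZZ} on small values reaches $y=e^{0.62727}\log T$, where it gives the order of magnitude of the logarithm of the frequency.

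\section{Detailed statement of results}

We identify $\mathbb C$ with $\mathbb R^2$ and put $\ip{\xi}{w}=\re(\bar\xi w)$. Let $Z=-\sum_p\log(1-X(p)/p)$, and for $\Omega\subset\mathbb C$ let
\[
\PP(\Omega)=\operatorname{Prob}(Z\in\Omega),\qquad \PP_T(\Omega)=\frac1T\meas\{t\in[T,2T]:\log\zeta(1+it)\in\Omega\}.
\]
The variable $Z$ has a continuous density $\rho$ (see \cite{JW}). Define
\begin{align*}
h_p(\psi)&=\sin\psi\,\arcsin\Big(\frac{\sin\psi}p\Big)-\cos\psi\,\log\bigg(\sqrt{1-\frac{\sin^2\psi}{p^2}}-\frac{\cos\psi}p\bigg),\\
g(\psi)&=c_0+\sum_p\Big(h_p(\psi)-\frac1p\Big).
\end{align*}
The terms of the series are $O(p^{-2})$ in a complex neighbourhood of the real axis, so $g$ is even, periodic and real analytic. By Lemma \ref{geo} below, the furthest that the logarithm of an Euler product of length $y$ can go in the direction $e^{i\psi}$ is $\sum_{p\le y}h_p(\psi)=\log_2y+g(\psi)+o(1)$. We therefore put
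\[
N(w)=\max_\psi\big(\ip{e^{i\psi}}{w}-g(\psi)\big),\qquad y(w)=\exp\big(e^{N(w)}\big),\qquad y(\tau,\theta)=y(\gamma+\log\tau+i\theta).
\]
Note that $N(w)=|w|+O(1)$ and $|N(w)-N(w')|\le|w-w'|$. Throughout, $T$ is large, $c_1,c_2,c_3$ are small positive absolute constants, and $c>0$ is an absolute constant that may change from line to line.

\begin{theorem}\label{t1}
Let $\Omega$ be an open half-plane or quarter-plane, in any position, and let $y=\inf_{w\in\Omega}y(w)$. Uniformly for $1\ll y\le c_1\log T$,
\[
\PP_T(\Omega)=\PP(\Omega)\Big(1+O\Big(\frac y{\log T}\log\frac{\log T}y\Big)\Big),
\]
and both $\PP_T(\Omega)$ and $\PP(\Omega)$ are equal to
\[
\exp\bigg(-\frac{\kappa y}{\log y}\Big(1+O\Big(\frac1{\log y}\Big)\Big)\bigg).
\]
\end{theorem}

This covers small values of $|\zeta(1+it)|$ and large values of the argument as well. We deduce it from a local statement.

\begin{theorem}\label{t2}
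Let $y=y(w)$ satisfy $1\ll y\le c_2\log T$, and put $\epsilon=\frac1{\log T}\log\frac{\log T}y$. If $\mathcal B$ is a convex subset of the disc with centre $w$ and radius $r\le1/y$, then
\[
\PP_T(\mathcal B)=\PP(\mathcal B)+O\big(\epsilon(r+\epsilon)\rho(w)\big).
\]
\end{theorem}

For the disc itself we have $\PP(\mathcal B)\asymp r^2\rho(w)$, so this is an asymptotic formula as soon as $r/\epsilon\to\infty$.

Next we describe $\rho$. Let $M(\xi)=\E\, e^{\ip{\xi}{Z}}$, let $H(\xi)$ be the Hessian matrix of $\log M$, and let $I(w)$ be the maximum of $\ip{\xi}{w}-\log M(\xi)$. This maximum is attained at a unique point $\xi(w)$.

\begin{theorem}\label{t3}
As $y=y(w)\to\infty$ we have $|\xi(w)|\sim\kappa y$,
\[
\rho(w)=\frac{e^{-I(w)}}{2\pi\sqrt{\det H(\xi(w))}}\Big(1+O\Big(\frac1{(\log_2y)^{3/2}}\Big)\Big),\qquad
I(w)=\frac{\kappa y}{\log y}\Big(1+O\Big(\frac1{\log y}\Big)\Big),
\]
and $\det H(\xi(w))\asymp\log_2y/(y^2\log y)$.
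\end{theorem}

For example, fix $\theta>0$, let $w=\gamma+\log\tau+i\theta$, and write $\xi(w)=\xi_1+i\xi_2$. We show in section 7 that if $\tau\to\infty$ and $y(\tau,\theta)=o(\log T)$, then
\begin{equation}\label{eq:explicit}
\Phi_T(\tau,\theta)\sim\frac{e^{-I(w)}}{\pi\xi_1\xi_2\sqrt{\det H(\xi(w))}}.
\end{equation}

The link between $\zeta(1+it)$ and the model is an estimate for complex moments of order up to a constant multiple of $\log T$. The range in \cite[Theorem 2]{L1} is $\log T/(50(\log_2T)^2)$, though no exceptional set is removed there.

\begin{theorem}\label{t4}
There is a set $\mathcal G\subset[T,2T]$, whose complement has measure at most $T\exp(-\log T/(700\log_2T))$, with the following property. If $\xi,\eta\in\mathbb C$ satisfy $1\le|\xi|\le(\log T)/e$ and
\[
|\xi|,\,|\eta|\le U:=\frac{c_3\log T}{\log(\log T/|\xi|)},
\]
then
\[
\frac1T\int_{\mathcal G}e^{\ip{\xi}{\log\zeta(1+it)}+i\ip{\eta}{\log\zeta(1+it)}}\,dt=\E\, e^{\ip{\xi}{Z}+i\ip{\eta}{Z}}+O\Big(\frac{M(\xi)}{(\log T)^{20}}\Big).
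\]
\end{theorem}

The combination of complex moments off an exceptional set, smoothing and the saddle point method is due to Lamzouri, Lester and Radziwi\l\l\ \cite{LLR}. See also \cite{EIM,M} for one dimensional large deviations. The division of the small primes into blocks in section 4 is adapted from the treatment of integral moments in \cite{GS}.

In two dimensions there is a further difficulty. If $\eta$ is perpendicular to $\xi$, the Dirichlet polynomials that approximate the integrand have length about $|\xi|^{|\eta|}$, which can exceed every power of $T$. We show that they are short after a single factor $n^{\pm it}$ is removed, where $n$ is an \emph{integer}. Such a factor is harmless however large $n$ is (Lemma \ref{mean}).

\section{Random Euler products and their density}

Put $F_p(\phi)=-\log(1-e^{i\phi}/p)$. This function and its first two derivatives are $O(1/p)$ in the strip $|\im\phi|\le1/2$.

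\begin{lemma}\label{geo}
For each real $\psi$ there is a real $\phi_p=\phi_p(\psi)$ such that $F_p'(\phi_p)$ is a positive multiple of $ie^{i\psi}$, and
\[
h_p(\psi)-\ip{e^{i\psi}}{F_p(\phi)}\asymp(\phi-\phi_p)^2/p\qquad\text{for }|\phi-\phi_p|\le\pi .
\]
\end{lemma}

\begin{proof}
With $x=e^{i\phi}$ we have $F_p'(\phi)=ix/(p-x)=ie^{i\nu}/|p-x|$, where $\nu=\phi+\im F_p(\phi)$. Since $d\nu/d\phi=\re(p/(p-x))\in[2/3,2]$, the map $\phi\mapsto\nu$ is a bi-Lipschitz bijection of the circle. Let $\phi_p$ correspond to $\nu=\psi$. The derivative of $\ip{e^{i\psi}}{F_p}$ with respect to $\nu$ is $-\sin(\nu-\psi)$ times a factor $\asymp1/p$. Integrating along the shorter arc gives
\[
\ip{e^{i\psi}}{F_p(\phi_p)-F_p(\phi)}\asymp(1-\cos(\nu-\psi))/p\asymp(\phi-\phi_p)^2/p.
\]
At $\phi=\phi_p$ write $p/(p-x)=Re^{i\omega}$ with $|\omega|<\pi/2$. Then $Re^{i\omega}=1+Re^{i\psi}/p$. Hence $\sin\omega=(\sin\psi)/p$ and $R^{-1}=\cos\omega-(\cos\psi)/p$, which shows that $\ip{e^{i\psi}}{F_p(\phi_p)}=h_p(\psi)$.
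\end{proof}

For the rest of this section $\xi=ke^{i\psi}$ with $k$ large. Let $M_p(\xi)$ be the mean of $e^{\ip{\xi}{F_p(\phi)}}$ over the circle, so that $M=\prod_pM_p$. Jensen's inequality gives $M_p\ge1$, and Lemma \ref{geo} gives
\begin{equation}\label{eq:Mp}
M_p(\xi)\asymp\sqrt{p/k}\;e^{kh_p(\psi)}\qquad(p\le k).
\end{equation}

\begin{lemma}\label{lap}
With $C'=C-\log2$, we have uniformly in $\psi$
\[
\log M(\xi)=k\Big(\log_2k+g(\psi)+\frac{C'}{\log k}+O\Big(\frac1{\log^2k}\Big)\Big).
\]
\end{lemma}

\begin{proof}
Consider $\log M_p(\xi)-\log I_0(k/p)-k(h_p(\psi)-1/p)$. It is $O(\log k)$ for $p\le\sqrt k$, by \eqref{eq:Mp}. It is $O(k/p^2)$ for all $p$, because $F_p(\phi)=e^{i\phi}/p+O(p^{-2})$. Therefore
\[
\log M(\xi)=k(g(\psi)-c_0)+\sum_{p\le k}\frac kp+\sum_pb(k/p)+O(\sqrt k),
\]
where $b(u)=\log I_0(u)$ for $u<1$ and $b(u)=\log I_0(u)-u$ for $u\ge1$. We have $b(u)\ll u^2$ and $b(u)\ll\log2u$ in these two ranges. The prime number theorem and partial summation give
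\[
\sum_pb(k/p)=\frac k{\log k}\int_0^\infty b(u)\frac{du}{u^2}+O\Big(\frac k{\log^2k}\Big);
\]
this is carried out in \cite[(3.8)--(3.12)]{L2}. The integral equals $C'$. Finally, $\sum_{p\le k}1/p=\log_2k+c_0+O(1/\log^2k)$.
\end{proof}

Let $\rho_\xi(v)=e^{\ip{\xi}{v}}\rho(v)/M(\xi)$. This probability density has mean $w_\xi=\nabla\log M(\xi)$ and covariance matrix $H=H(\xi)$. We write $H[\eta]$ for the associated quadratic form.

\begin{proposition}\label{local}
If $\eta=(\eta_1+i\eta_2)e^{i\psi}$ with $\eta_1,\eta_2$ real, then
\begin{equation}\label{eq:H}
H[\eta]\asymp\frac{\eta_1^2}{k\log k}+\frac{\eta_2^2\log_2k}k .
\end{equation}
Moreover, uniformly for $v\in\mathbb C$,
\begin{equation}\label{eq:llt}
\rho_\xi(v)=\frac1{2\pi\sqrt{\det H}}\Big(e^{-\frac12H^{-1}[v-w_\xi]}+O\big((\log_2k)^{-3/2}\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
The density $\rho_\xi$ is that of $\sum_pF_p$ when the angles are independent, with densities proportional to $e^{\ip{\xi}{F_p(\phi)}}$. All expectations in this proof refer to these densities.

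Let $\sigma_p=\min(1,\sqrt{p/k})$. By Lemma \ref{geo}, the $p$th density is $\ll\sigma_p^{-1}e^{-c(\phi-\phi_p)^2/\sigma_p^2}$, and it is $\gg\sigma_p^{-1}$ for $|\phi-\phi_p|\le\sigma_p$. For $p>k$ it is $\asymp1$ everywhere. Write $F_p(\phi)-F_p(\phi_p)=(r_p+is_p)e^{i\psi}$. Then $r_p\ll(\phi-\phi_p)^2/p$ and $s_p\ll|\phi-\phi_p|/p$. So for $j=2,3$,
\begin{equation}\label{eq:mom}
\E|r_p|^j\ll\max(p,k)^{-j},\qquad \E|s_p|^j\ll\big(p\max(p,k)\big)^{-j/2}.
\end{equation}
In the other direction, $ds_p/d\phi=\cos(\nu-\psi)/|p-x|\gg1/p$ for $|\phi-\phi_p|\le1/2$. Hence $\operatorname{Var}s_p\gg1/(pk)$ for $p\le k$. For $p>k$, comparison with the uniform density gives $\operatorname{Var}\ip{\eta}{F_p}\gg|\eta|^2/p^2$.

For $P\in\{1,\sqrt k\}$ let $H_P[\eta]$ be the variance of $\sum_{p>P}\ip{\eta}{F_p}$. Put $L_1=\log_2k$ and $L_{\sqrt k}=1$. We claim that
\[
H_P[\eta]\asymp\frac{\eta_1^2}{k\log k}+\frac{\eta_2^2L_P}k.
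\]
The upper bound follows from \eqref{eq:mom}. The primes $p>k$ give $H_P[\eta]\gg\eta_1^2/(k\log k)$. The triangle inequality gives
\[
H_P[\eta]^{1/2}\ge c|\eta_2|\sqrt{L_P/k}-O\big(|\eta_1|/\sqrt{k\log k}\big).
\]
These two lower bounds prove the claim, and in particular \eqref{eq:H}.

By \eqref{eq:mom}, the third absolute central moments of the $\ip{\eta}{F_p}$ with $p>P$ have sum
\[
\ll\frac{|\eta_1|^3}{k^2\log k}+\frac{|\eta_2|^3}{k^{3/2}P^{1/2}}.
\]
Let $\mathcal L_P$ be the ratio of this sum to $H_P[\eta]^{3/2}$. Then $\mathcal L_1\ll(\log_2k)^{-3/2}$ and $\mathcal L_{\sqrt k}\ll k^{-1/4}$.

We use the following standard inequality \cite[Chapter V, Lemma 1]{P}, which extends to convergent series by passing to the limit. If a centred sum of independent variables has variance $1$, and its third absolute moments add up to $\mathcal L$, then its characteristic function at $u$ differs from $e^{-u^2/2}$ by at most $16\mathcal L|u|^3e^{-u^2/3}$ for $|u|\le1/(4\mathcal L)$.

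Let $\chi(\eta)$ be the characteristic function of $\sum_pF_p-w_\xi$. There are three ranges.

(i) If $H[\eta]\le c(\log_2k)^3$, the case $P=1$ gives
\[
\chi(\eta)-e^{-H[\eta]/2}\ll(\log_2k)^{-3/2}e^{-H[\eta]/4}.
\]

(ii) If $|\eta|\le ck^{3/4}$, the case $P=\sqrt k$ gives $\chi(\eta)\ll e^{-H_{\sqrt k}[\eta]/4}\le e^{-cH[\eta]/\log_2k}$.

(iii) If $|\eta|>ck^{3/4}$, consider the primes $p>\max(k,4|\eta|)$. For these $|\ip{\eta}{F_p}|\le1/2$, so each contributes a factor of modulus at most $e^{-c|\eta|^2/p^2}$. Hence $\chi(\eta)\ll e^{-\sqrt{|\eta|}}$.

Together these give $\int|\chi(\eta)-e^{-H[\eta]/2}|\,d\eta\ll(\log_2k)^{-3/2}(\det H)^{-1/2}$. Now \eqref{eq:llt} follows by Fourier inversion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The function $\log M$ is strictly convex, and it grows faster than linearly by Lemma \ref{lap}. So $\xi(w)$ exists, is unique, and satisfies $w_{\xi(w)}=w$.

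Let $J(k)$ be the maximum of $\ip{\xi}{w}-\log M(\xi)$ on $|\xi|=k$. For $k<\sqrt y$ we have $J(k)\le k|w|\ll\sqrt y\log_2y$. For $k\ge\sqrt y$, Lemma \ref{lap} gives
\[
J(k)=k\Big(\log_2y-\log_2k-\frac{C'}{\log k}+O\Big(\frac1{\log^2k}\Big)\Big).
\]
Put $k=ye^u$. The right side is negative if $u>|C'|+1$, and otherwise it equals
\begin{equation}\label{eq:J}
\frac y{\log y}\,e^u\Big(-u-C'+O\Big(\frac{1+u^2}{\log y}\Big)\Big).
\end{equation}
The function $e^u(-u-C')$ has a unique maximum, equal to $e^{-C'-1}=\kappa$, at $e^u=\kappa$. This proves the assertions on $I(w)$ and $|\xi(w)|$. The others follow from Proposition \ref{local}, since $\rho(w)=e^{-I(w)}\rho_{\xi(w)}(w)$.
\end{proof}

We record three consequences of \eqref{eq:H} and \eqref{eq:llt}. If $y(w)$ is large and $\xi=\xi(w)$, then
\begin{equation}\label{eq:reg}
\rho_\xi(w)\gg1,\qquad \sup_v\rho_\xi(v)\ll\rho_\xi(w),\qquad \rho(v)\asymp\rho(w)\ \text{ for }\ |v-w|\ll1/y(w).
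\end{equation}

\section{Approximations of $\log\zeta(1+it)$}

In sections 3 to 5 we assume the hypotheses of Theorem \ref{t4}, and write
\[
Y=\log T,\qquad R=Y^{100},\qquad m=\Big\lfloor\frac Y{1200\log Y}\Big\rfloor,\qquad \xi=ke^{i\psi},\qquad\lambda=\log\frac Yk .
\]
Thus $\lambda\ge1$ and $k\lambda\le U\lambda=c_3Y$. Implied constants do not depend on $c_3$, and $T$ is large in terms of $c_3$.

We work with functions of variables $x_p=e^{i\phi}$ on the unit circle. We write $\E$ for the mean with $x_p=X(p)$, and $\E_T$ for the mean over $t\in[T,2T]$ with $x_p=p^{-it}$. For a positive rational $q=\prod p^{l_p}$ put $x(q)=\prod x_p^{l_p}$ and $\ell(q)=\sum|l_p|\log p$. For $P=\sum_qa_qx(q)$, the \emph{length} of $P$ is the largest $\ell(q)$ with $a_q\ne0$. We put
\[
\|P\|_\alpha=\sum_q|a_q|e^{\alpha\ell(q)},\qquad\|P\|=\|P\|_0.
\]
These norms are submultiplicative for $\alpha\ge0$.

\begin{lemma}\label{mean}
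Let $P$ have length at most $Y/4$, and let $n$ be a positive integer or the reciprocal of one. Then $\E_T(x(n)P)=\E(x(n)P)+O(T^{-1/2}\|P\|)$, uniformly in $n$.
\end{lemma}

\begin{proof}
Let $\ell(q)\le Y/4$ and $nq\ne1$. If $|\log n|\ge Y/4+1$ then $|\log nq|\ge1$. Otherwise, since $\ell(n)=|\log n|$, the numerator and denominator of $nq$ are at most $e\sqrt T$, and so $|\log nq|\gg T^{-1/2}$. In both cases $\E_T\,x(nq)\ll T^{-1/2}$.
\end{proof}

Let
\[
Z_Y=-\sum_{p\le Y}\log\Big(1-\frac{x_p}p\Big),\qquad S=\sum_{p>Y,\ p^j\le R}\frac{x_p^j}{jp^j}.
\]
By \cite[Lemma 2.2]{L1} (taken from \cite{GS}),
\[
\log\zeta(1+it)=\sum_{p^j\le R}\frac1{jp^{j(1+it)}}+O(R^{-1/4}Y^3)
\]
for all $t\in[T,2T]$ outside a set of measure $O(T^{3/4}RY^5)$. The prime powers $p^j>R$ with $p\le R$ contribute $O(R^{-1/2})$. So for these $t$,
\begin{equation}\label{eq:approx}
\log\zeta(1+it)=Z_Y+S+O(Y^{-22}).
\end{equation}

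In the model, $S$ is a sum of independent centred variables bounded by $2/p$. The Marcinkiewicz--Zygmund inequality gives, with $K_1$ absolute,
\begin{equation}\label{eq:Smom}
\E|S|^{2r}\le\Big(\frac{K_1r}{Y\log Y}\Big)^r\qquad(r\ge1).
\end{equation}
For $r\le m$ the polynomial $|S|^{2r}$ has length at most $Y/6$ and norm at most $25^r$. Also $(25Y\log Y)^m\le\sqrt T$. So by Lemma \ref{mean}, after enlarging $K_1$, the bound \eqref{eq:Smom} holds for $\E_T$ too when $r\le m$.

Let $\mathcal G$ be the set of $t\in[T,2T]$ for which \eqref{eq:approx} holds and $|S|\le K_2/\log Y$, where $K_2$ is a large absolute constant. Taking $r=m$ shows that the complement of $\mathcal G$ has measure at most $Te^{-2m}$, as Theorem \ref{t4} requires.

\begin{lemma}\label{large}
Let $W=\ip{\xi}{S}+i\ip{\eta}{S}$. If $P$ has length at most $Y/6$ and $n$ is as in Lemma \ref{mean}, then
\[
\E_T\big(1_{\mathcal G}\,e^Wx(n)P\big)=\E\big(e^Wx(n)P\big)+O\big(e^{-m/2}\|P\|\big).
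\]
\end{lemma}

\begin{proof}
Let $V=\sum_{r\le m}W^r/r!$, and note that $|W|\le2U|S|$. On $\mathcal G$ we have $|W|\ll c_3m$, so $|e^W-V|\le e^{-m}$ there if $c_3$ is small. By Minkowski's inequality and \eqref{eq:Smom},
\[
(\E_T|V|^2)^{1/2}\le\sum_{r\le m}\frac1{r!}\bigg(2U\sqrt{\frac{K_1m}{Y\log Y}}\bigg)^r\le e^{O(c_3m)}.
\]
Applying Cauchy's inequality on the complement of $\mathcal G$, we obtain $\E_T|1_{\mathcal G}e^W-V|\ll e^{-m/2}$. In the model, \eqref{eq:Smom} gives
\[
\E|e^W-V|\le\sum_{r>m}\bigg(2eU\sqrt{\frac{K_1}{mY\log Y}}\bigg)^r\le e^{-m}.
\]
Since $|P|\le\|P\|$ pointwise, it remains to compare the two means of $x(n)VP$. The polynomial $V$ has length at most $m\log R\le Y/12$, and $\|V\|\le e^{10U}\le T^{1/4}$. So Lemma \ref{mean} applies.
\end{proof}

\section{Fourier analysis of the small primes}

Let $E_p(\phi)=\exp(\ip{\xi}{F_p(\phi)}+i\ip{\eta}{F_p(\phi)})$. We divide the primes up to $Y$ into blocks $\mathcal P_0,\dots,\mathcal P_J$. If $k\le\sqrt Y$, we take $J=0$ and $\mathcal P_0=\{p\le Y\}$. Otherwise we take $J=\lceil\log k\rceil$ and
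\[
\mathcal P_0=\{k<p\le Y\},\qquad\mathcal P_j=\{ke^{-j}<p\le ke^{1-j}\}\quad(1\le j\le J).
\]
Put $G_j=\prod_{p\in\mathcal P_j}E_p$, $\mu_j=\prod_{p\in\mathcal P_j}M_p(\xi)\ge1$ and $\delta=\exp(-Y^{1/3})$.

\begin{proposition}\label{blocks}
There are polynomials $P_j$ and positive rationals $n_j$, involving only the primes of $\mathcal P_j$, with the following properties.
\begin{enumerate}
\item[(a)] $|G_j-x(n_j)P_j|\le\delta\mu_j$ everywhere.
\item[(b)] The lengths of the $P_j$ have sum at most $Y/6$.
\item[(c)] $\|P_j\|\le\mu_j\exp(O(c_3m/(j+1)^4))$.
\item[(d)] $n=\prod_jn_j$ is an integer or the reciprocal of an integer.
\end{enumerate}
If $\eta=0$, then $n_j=1$ and $P_j$ is real valued with $\E P_j=\mu_j$.
\end{proposition}

\begin{proof}
The function $\ip{\xi}{F_p(\phi)}=\frac12(\bar\xi F_p(\phi)+\xi F_p(-\phi))$ extends holomorphically to $|\im\phi|\le1/2$, and likewise with $\eta$ in place of $\xi$. For real $\phi$ and $|u|\le1/2$, Taylor's formula gives
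\begin{equation}\label{eq:strip}
\log|E_p(\phi+iu)|=\ip{\xi}{F_p(\phi)}-u\ip{\eta}{F_p'(\phi)}+O(u^2U/p).
\end{equation}
Let $f$ be a function of $x_p$ that is holomorphic in this strip, and suppose that $0<\beta=\alpha\log p\le1/4$. Shifting the integrals that define its Fourier coefficients to $\im\phi=\pm2\beta$ shows that
\begin{equation}\label{eq:coef}
\|f\|_\alpha\ll\beta^{-1}\sup_{|\im\phi|\le2\beta}|f(\phi)|.
\end{equation}

\smallskip
\noindent\emph{The blocks with $j\ge1$.} Let $a_p$ be $\ip{\eta}{F_p'(\phi_p)}$ rounded to an integer towards zero, and put $n_j=\prod_{p\in\mathcal P_j}p^{a_p}$. By Lemma \ref{geo}, every nonzero $a_p$ has the sign of $\ip{\eta}{ie^{i\psi}}$. We shall take $n_0=1$, so this proves (d).

Let $E_p^*(\phi)=e^{-ia_p\phi}E_p(\phi)$. For $|\phi-\phi_p|\le\pi$, Lemma \ref{geo} and \eqref{eq:strip} give
\begin{align*}
\log|E_p^*(\phi+iu)|&\le kh_p(\psi)-\frac{ck}p(\phi-\phi_p)^2+O\Big(1+\frac{|u|U}p|\phi-\phi_p|+\frac{u^2U}p\Big)\\
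&\le kh_p(\psi)+O\Big(1+\frac{u^2U^2}{kp}\Big).
\end{align*}
Take $\alpha=k/(4Uj^2\log k)$. For $p\in\mathcal P_j$ we have $\log k\ll j\log p$, so $\log(1/\beta)\ll\lambda+j$. By \eqref{eq:coef} and \eqref{eq:Mp},
\[
\|E_p^*\|_\alpha\le M_p(\xi)\exp\Big(O\Big(j\lambda+\frac{k\log^2p}{j^4p\log^2k}\Big)\Big).
\]
The block $\mathcal P_j$ contains $O(je^{-j}k/\log k)$ primes, and $\sum_{p\in\mathcal P_j}(\log^2p)/p\ll\log k$. Hence
\begin{equation}\label{eq:block}
\|x(1/n_j)G_j\|_\alpha\le\mu_j\exp\Big(O\Big(\frac{\lambda k}{j^4\log k}\Big)\Big).
\end{equation}
Let $P_j$ consist of the terms of $x(1/n_j)G_j$ with $\ell(q)\le Y/(20j^2)$. Then (c) follows, because $\lambda k\le c_3Y$ and $k>\sqrt Y$. The omitted terms have total size at most the right side of \eqref{eq:block} multiplied by
\[
\exp\Big(-\frac{\alpha Y}{20j^2}\Big)=\exp\Big(-\frac{\lambda k}{80c_3j^4\log k}\Big).
\]
If $c_3$ is small, this product is at most $\mu_j\exp(-k/(j^4\log k))\le\delta\mu_j$. This proves (a).

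\smallskip
\noindent\emph{The block with $j=0$.} Take $\alpha=1/(4\log Y)$. For $p>U$, submultiplicativity gives $\log\|E_p\|_\alpha\le O(U/p)$. For $p\le U$, \eqref{eq:strip} and \eqref{eq:coef} give
\[
\log\|E_p\|_\alpha\le O\Big(\frac kp+\frac{U\log p}{p\log Y}+\log\frac{4\log Y}{\log p}\Big).
\]
We have $\sum_{U<p\le Y}1/p\ll\lambda/\log Y$ and $\sum_{p\in\mathcal P_0}(\log p)/p\ll\lambda$. The last term in the display has sum $O(U/\log Y)$ over $p\le U$. Finally $\sum_{p\in\mathcal P_0}k/p$ is $O(k\lambda/\log Y)$ if $k>\sqrt Y$, and $O(\sqrt Y\log Y)$ otherwise. Thus $\|G_0\|_\alpha\le e^{O(c_3m)}$.

Let $P_0$ consist of the terms of $G_0$ with $\ell(q)\le Y/12$. The omitted terms have total size at most $\exp(O(c_3m)-Y/(48\log Y))\le\delta$. This gives (a) and (c).

Property (b) holds since $1/12+\pi^2/120<1/6$. If $\eta=0$ then $a_p=0$ and $G_j$ is real. The truncation is symmetric under $q\mapsto1/q$ and keeps the constant term, which proves the last assertion.
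\end{proof}

\section{Moments of $\zeta(1+it)$}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\mu=\prod_j\mu_j$, and let $Q_j$ be the polynomial $P_j$ belonging to $\eta=0$. The function $|G_j|$ does not depend on $\eta$. So by (a), both $|G_j|$ and $|P_j|$ are at most $Q_j+2\delta\mu_j$. Replacing one factor at a time, we get
\begin{equation}\label{eq:tele}
\Big|\prod_jG_j-x(n)\prod_jP_j\Big|\le\delta Q,\qquad\text{where}\quad Q=\sum_j\mu_j\prod_{l\ne j}(Q_l+2\delta\mu_l).
\end{equation}
By (b) and (c), both $\prod_jP_j$ and $Q$ have length at most $Y/6$ and norm at most $\mu e^{O(c_3m)}$.

Put $M^*=\E\, e^{\ip{\xi}{Z_Y+S}}=\mu\,\E|e^W|$. Then $M^*\ge\mu$ by Jensen's inequality. By independence,
\[
\E(|e^W|Q)\le(J+1)(1+2\delta)^JM^*\ll M^*\log Y.
\]
Lemma \ref{large}, with $\eta=0$ and $n=1$, gives the same bound for $\E_T(1_{\mathcal G}|e^W|Q)$. By (d) we may also apply Lemma \ref{large} to $x(n)\prod_jP_j$. Together with \eqref{eq:tele}, this yields
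\[
\E_T\Big(1_{\mathcal G}\,e^W\prod_jG_j\Big)=\E\Big(e^W\prod_jG_j\Big)+O\big(M^*(\delta\log Y+e^{-m/3})\big).
\]
Here $e^W\prod_jG_j=e^{\ip{\xi}{Z_Y+S}+i\ip{\eta}{Z_Y+S}}$.

By \eqref{eq:approx}, replacing $Z_Y+S$ by $\log\zeta(1+it)$ on the left multiplies the integrand by $1+O(Y^{-21})$. The case $\eta=0$ shows that this costs $O(Y^{-21}M^*)$. In the model,
\[
Z=Z_Y+S-\sum_{p>R}\log(1-X(p)/p)+O(R^{-1/2}).
\]
Each prime $p>R$ contributes an independent factor of mean $1+O(U^2/p^2)$. So replacing $Z_Y+S$ by $Z$ on the right also costs $O(Y^{-21}M^*)$, and $M^*\sim M(\xi)$.
\end{proof}

\section{Large values of $\log\zeta(1+it)$ in every direction}

We continue to write $Y=\log T$.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\xi=\xi(w)$, $k=|\xi|$ and $D=\rho_\xi(w)$. By Theorem \ref{t3} we have $k\asymp y$. So if $c_2$ is small, Theorem \ref{t4} applies, with $U\asymp1/\epsilon$. Define two measures on $\mathbb C$ by
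\[
\nu_T(\mathcal A)=\frac1{TM(\xi)}\int_{\substack{t\in\mathcal G\\ \log\zeta(1+it)\in\mathcal A}}e^{\ip{\xi}{\log\zeta(1+it)}}\,dt,\qquad\nu(\mathcal A)=\int_{\mathcal A}\rho_\xi .
\]
Their Fourier transforms differ by $O(Y^{-20})$ on the disc $|\eta|\le U$.

Fix an even Schwartz function $\mathcal K\ge0$ of integral $1$, which is positive on the closed unit disc and whose Fourier transform is supported in that disc. Put $\mathcal K_U(v)=U^2\mathcal K(Uv)$. By Fourier inversion,
\begin{equation}\label{eq:smooth}
\sup|(\nu_T-\nu)*\mathcal K_U|\ll Y^{-18}.
\end{equation}
With \eqref{eq:reg} this gives $\nu_T*\mathcal K_U\ll D$. Hence every disc of radius $1/U$ has mass $O(D/U^2)$ for $\nu_T$, as it does for $\nu$.

Let $f(v)=e^{-\ip{\xi}{v-w}}1_{\mathcal B}(v)$. Since $kr\ll1$, this function is bounded, and its gradient is $O(k)$ inside $\mathcal B$. Thus
\[
|f(v)-f*\mathcal K_U(v)|\ll\frac kU1_{\mathcal B}(v)+\big(1+U\operatorname{dist}(v,\partial\mathcal B)\big)^{-4}.
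\]
The set $\mathcal B$ is covered by $O((Ur+1)^2)$ discs of radius $1/U$. By convexity, for each $j\ge1$ the points within $j/U$ of $\partial\mathcal B$ are covered by $O(j(Ur+j))$ such discs. Since $k(r+1/U)\ll1$, we obtain
\[
\int|f-f*\mathcal K_U|\,d(\nu_T+\nu)\ll D\epsilon(r+\epsilon).
\]
By \eqref{eq:smooth}, $\int f*\mathcal K_U\,d(\nu_T-\nu)\ll r^2Y^{-18}\ll D\epsilon r$. Therefore $\int f\,d(\nu_T-\nu)\ll D\epsilon(r+\epsilon)$. Multiplying by $M(\xi)e^{-\ip{\xi}{w}}=\rho(w)/D$ and restoring the complement of $\mathcal G$, we find that
\[
\PP_T(\mathcal B)-\PP(\mathcal B)\ll\epsilon(r+\epsilon)\rho(w)+e^{-Y/(700\log Y)}.
\]
If $c_2$ is small, the last term is at most $\epsilon^2\rho(w)$, by Theorem \ref{t3}.
\end{proof}

\begin{lemma}\label{tail}
For large $z$, the set $\mathcal E(z)=\{w:y(w)\ge z\}$ satisfies
\[
\PP(\mathcal E(z))\le\exp\bigg(-\frac{\kappa z}{\log z}\Big(1+O\Big(\frac1{\log z}\Big)\Big)\bigg).
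\]
The same bound holds for $\PP_T(\mathcal E(z))$ if $z\le c_2Y$.
\end{lemma}

\begin{proof}
Take $\lceil\log^3z\rceil$ equally spaced angles $\psi$. For each $w\in\mathcal E(z)$, one of these angles satisfies
\begin{equation}\label{eq:net}
\ip{e^{i\psi}}{w}\ge\log_2z+g(\psi)-1/\log^2z .
\end{equation}
Indeed, if $|w|\le2\log_2z$ we take the angle nearest to a maximum point in the definition of $N(w)$. Otherwise we take the angle nearest to $\arg w$.

Now apply Markov's inequality and Lemma \ref{lap} with $\xi=\kappa ze^{i\psi}$. Since $\log\kappa+C'=-1$, the half-plane \eqref{eq:net} has probability at most $\exp(-\kappa z/\log z+O(z/\log^2z))$. Summing over $\psi$ proves the first claim. For $\PP_T$ we argue in the same way, using Theorem \ref{t4} with $\eta=0$. The complement of $\mathcal G$ is negligible when $c_2$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose $w_0$ in the closure of $\Omega$ with $y(w_0)=y$. At least a quarter of the disc $|w-w_0|\le1/y$ lies in $\Omega$. So $\PP(\Omega)\gg\rho(w_0)/y^2$, by \eqref{eq:reg}. Also $\Omega\subset\mathcal E(y)$. Theorem \ref{t3} and Lemma \ref{tail} now give
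\begin{equation}\label{eq:POmega}
\PP(\Omega)=\exp\big(-\kappa y/\log y+O(y/\log^2y)\big).
\end{equation}

For a half-open dyadic square $\mathcal Q$, put $y_{\mathcal Q}=\sup_{w\in\mathcal Q}y(w)$. Partition the plane into the maximal dyadic squares with $\operatorname{diam}\mathcal Q\le1/y_{\mathcal Q}$, and consider those that meet $\Omega$. They satisfy $y_{\mathcal Q}\ge y$. Since $N$ is $1$-Lipschitz, $y(w)$ lies between $y_{\mathcal Q}/2$ and $2y_{\mathcal Q}$ throughout the parent of $\mathcal Q$. Hence $\operatorname{diam}\mathcal Q\asymp1/y_{\mathcal Q}$.

Let $\Delta=(y/Y)\log(Y/y)$. If $y_{\mathcal Q}\le c_2Y$, then Theorem \ref{t2} and \eqref{eq:reg} give
\[
\PP_T(\mathcal Q\cap\Omega)-\PP(\mathcal Q\cap\Omega)\ll\Delta\,\frac{y_{\mathcal Q}}y\,\PP(\mathcal Q).
\]
We separate the squares into three classes.

\emph{Squares with $y_{\mathcal Q}\le4y$.} Translation by $2/y$ along the inner bisector of $\Omega$ (the inner normal, for a half-plane) carries these squares to disjoint subsets of $\Omega$. By \eqref{eq:reg} it changes their probabilities by bounded factors. So they contribute $O(\Delta\PP(\Omega))$.

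\emph{Squares with $4y<y_{\mathcal Q}\le c_2Y$.} For $j\ge2$, those with $2^jy<y_{\mathcal Q}\le2^{j+1}y$ lie in $\mathcal E(2^{j-1}y)$. By Lemma \ref{tail} and \eqref{eq:POmega}, this set has probability $O(4^{-j}\PP(\Omega))$. Summing over $j$, we again get $O(\Delta\PP(\Omega))$.

\emph{Squares with $y_{\mathcal Q}>c_2Y$.} These lie in $\mathcal E(c_2Y/2)$. If $c_1$ is small compared with $c_2$, Lemma \ref{tail} shows that this set has measure at most $\PP(\Omega)/Y$ for both $\PP$ and $\PP_T$.

Thus $\PP_T(\Omega)=\PP(\Omega)(1+O(\Delta))$. If $c_1$ is small the factor lies in $[1/2,2]$, so \eqref{eq:POmega} holds for $\PP_T(\Omega)$ as well.
\end{proof}

\section{The joint distribution of the modulus and the argument}

In this section $w=\gamma+\log\tau+i\theta$, where $\tau$ is large and $\theta\ge0$.

\begin{proof}[Proof of Corollary \ref{c1}]
The maximum defining $N(w)$ is attained at some $\psi\in[0,\pi/2]$. Indeed, we may take $\psi\in[0,\pi]$ because $g$ is even. If $\cos\psi<0$, then replacing $\psi$ by $\pi-\psi$ increases $\ip{e^{i\psi}}{w}$ by $2(\gamma+\log\tau)|\cos\psi|$, and changes $g$ by only $O(|\cos\psi|)$.

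It follows that $N(v)\ge N(w)$ on the quarter-plane $\re v>\re w$, $\im v>\theta$. So the infimum of $y(v)$ there is $y(\tau,\theta)$. Applying Theorem \ref{t1} to this quarter-plane and its conjugate gives \eqref{eq:main}.

From the definition, $h_p(\psi)=h_p(0)\cos\psi+\psi^2/(2p)+O(\psi^4)$. By Mertens' theorem $g(0)=\gamma$, and so $g(\psi)=\gamma+(c_0-\gamma)\psi^2/2+O(\psi^4)$. Hence for $|\psi|\le\pi$,
\begin{align}
\ip{e^{i\psi}}{w}-g(\psi)&=\log\tau+\theta\psi-\tfrac12(\log\tau+c_0)\psi^2+O(\theta|\psi|^3+\psi^4\log\tau),\label{eq:exp}\\
\ip{e^{i\psi}}{w}-g(\psi)&\le\log\tau+\theta\sin\psi-c\psi^2\log\tau.\label{eq:upp}
\end{align}
Let $\theta\le\log\tau$. By \eqref{eq:upp} the maximum is attained at some $\psi\ll\theta/\log\tau$. Then \eqref{eq:exp} gives
\[
\log_2y=N(w)=\log\tau+\frac{\theta^2}{2(\log\tau+c_0)}+O\Big(\frac{\theta^4}{\log^3\tau}\Big).
\]
Both formulas for $\log y$ follow.
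\end{proof}

\begin{proof}[Proof of \eqref{eq:explicit}]
Let $\xi=\xi(w)=ke^{i\psi}$ with $|\psi|\le\pi$. Comparing $\xi$ with the other points of modulus $k$ and using Lemma \ref{lap}, we see that $\ip{e^{i\psi}}{w}-g(\psi)\ge N(w)-O(\tau^{-2})$. For fixed $\theta>0$, the last formula for $N(w)$ and \eqref{eq:upp} then force $\psi>0$ and $\psi\asymp1/\log\tau$. So $\xi_1,\xi_2\gg k/\log\tau$. Now
\[
\Phi(\tau,\theta)=2e^{-I(w)}\int_0^\infty\!\!\int_0^\infty e^{-\xi_1u-\xi_2v}\rho_\xi(w+u+iv)\,du\,dv .
\]
By Proposition \ref{local},
\[
2\pi\sqrt{\det H}\,\rho_\xi(w+u+iv)=1+o(1)+O\big((u^2+v^2)k\log k\big).
\]
Integrating and using \eqref{eq:main} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Take $\theta=0$. By symmetry $\xi(w)=k\sim\kappa e^\tau$ is real, and $H$ is diagonal, with entries $H_{11}\asymp1/(k\log k)$ and $H_{22}$.

As $p\to\infty$ and $\phi\to0$ we have $h_p(0)-\re F_p(\phi)\sim\phi^2/(2p)$ and $\im F_p(\phi)\sim\phi/p$. By dominated convergence, the variable $s_p$ in the proof of Proposition \ref{local} has variance $\sim1/(pk)$, uniformly for $\log k<p<k/\log k$. The other primes contribute $O(\log_3k/k)$ to $H_{22}$. So $H_{22}\sim\sigma^2$, where $\sigma^2=\log\tau/(\kappa e^\tau)$. By \eqref{eq:llt},
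\[
\operatorname{Prob}(\re Z>w,\ |\im Z|\le x\sigma)\sim\frac{e^{-I(w)}}{k\sqrt{2\pi H_{11}}}\cdot\frac1{\sqrt{2\pi}}\int_{-x}^xe^{-u^2/2}\,du .
\]
Next, integrate the bounds (i)--(iii) in the same proof over real $\eta$ only. This shows that, uniformly in $u$,
\[
\int_{\mathbb R}\rho_\xi(w+u+iv)\,dv=(2\pi H_{11})^{-1/2}\big(e^{-u^2/(2H_{11})}+o(1)\big).
\]
Hence $\operatorname{Prob}(\re Z>w)\sim e^{-I(w)}/(k\sqrt{2\pi H_{11}})$, which proves the corollary for the model. By Corollary \ref{c1} we have $y(\tau,x\sigma)\sim e^\tau=o(\log T)$, so Theorem \ref{t1} transfers the result to $\zeta(1+it)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
Put $L=\log_2x$ and $v_0=\log R_x-A/L+i\theta$, and recall that $\log R_x=\gamma+L+O(1/\log x)$. By Corollary \ref{c1},
\begin{equation}\label{eq:v0}
\log y(v_0)=\log x\,\big(1-(A-\theta^2/2)/L+O(L^{-2})\big).
\end{equation}
In particular $y(v_0)=o(\log T)$ as $x\to\infty$.

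If $t$ lies in the set considered, then $v=\log\zeta(1+it)$ satisfies $\re v\ge\re v_0-O(L^{-2})$ and $|\im v|\ge|\theta|-O(1/L)$. By Corollary \ref{c1} and the monotonicity established in its proof, $\log y(v)$ is at least a quantity of the form \eqref{eq:v0}. Lemma \ref{tail} now gives the upper bound.

Conversely, $1-e^{-A/L}\le A/L-A^2/(3L^2)$. So the set contains every $t\in[T,2T]$ with $|\log\zeta(1+it)-v_0|\le1/y(v_0)$. By Theorem \ref{t2} these $t$ have measure $\gg T\rho(v_0)/y(v_0)^2$, and Theorem \ref{t3} gives the lower bound.
\end{proof}

\end{document}
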